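\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{main}{Main theorem}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\pr{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\DD{\mathcal{D}}
\newcommand\dpl{\check{\mathbb{P}}^2}
\newcommand\dev{\operatorname{dev}}
\numberwithin{equation}{section}

\title[4-dimensional Painlev\'e-type equations and plane sextics]{Geometric classification of autonomous 4-dimensional Painlev\'e-type equations and singularities of plane sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

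\begin{abstract}
The 40 types of 4-dimensional Painlev\'e-type equations were found by listing linear equations. We recover this list from the geometry of integrable systems, without assuming a Lax pair. We classify the 4-dimensional algebraic integrable systems whose Liouville tori are the Jacobians of a family of integral curves of genus two, have no constant part, and are parametrized by a base that is complete for the special K\"ahler metric. Every such system comes from a double plane branched along a sextic. Either the double plane is a K3 surface and the base is $\pr^2$, or it is an anticanonical rational surface and the base is $\C^2$. The systems with non-reduced anticanonical divisor form exactly 40 families, one for each Painlev\'e-type equation. This is an analog in dimension four of the autonomous case of Sakai's classification.
\end{abstract}

\maketitle

\section{Introduction}

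The Painlev\'e equations can be listed in two ways. One may list the linear equations whose isomonodromic deformations they describe, or one may list their phase spaces. Sakai~\cite{Sak} took the second way. He started from a geometric condition on a surface, and the eight differential Painlev\'e equations came out as the cases in which the anticanonical divisor is not reduced.

In dimension four the list was made in the first way. The works of Kawakami, Nakamura and Sakai~\cite{KNS,Kaw} give 40 types of equations. Nakamura~\cite{Nak} raised the problem of a geometric classification like Sakai's. As a first step she passed to the autonomous limits, whose Liouville tori are Jacobians of curves of genus two, and computed the degenerations of these curves at infinity. Nakamura and Rains~\cite{NR} then showed that the tori determine the curves, so that the 40 systems are distinct. Rains~\cite{Rai} related Lax pairs to anticanonical rational surfaces. All these results begin with a Lax pair or with a surface. They leave open whether the list can be obtained from a condition on the integrable system itself.

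We use the following condition. The base of an algebraic integrable system carries a metric, the special K\"ahler metric, defined by the action variables. We ask that it be \emph{complete}: no path of finite length leaves the base. In dimension two this gives the expected answer, by the canonical bundle formula.

\begin{introthm}[well known, cf.~Remark~\ref{rem:2dim}]
A complete non-isotrivial 2-dimensional system with a section is an elliptic K3 surface, or the complement of one fiber $Y$ in a rational elliptic surface.
\end{introthm}

The autonomous Painlev\'e equations correspond to the eight types of non-reduced $Y$. In dimension four we prove the following. Precise definitions are in Section~\ref{sec:sys}; \emph{nondegenerate} means that no holomorphic differential on the curves has constant periods.

\begin{main}[cf.~Theorems~\ref{thm:class} and~\ref{thm:40}]
Let $B$ be a smooth quasi-projective surface. Consider a complete nondegenerate integrable system over $B$ whose Liouville tori are the Jacobians of a family of integral Gorenstein curves of genus two. Then there is a reduced plane sextic $F$, unique up to projective equivalence, such that the curves are the inverse images of lines in the double plane $S\colon y^2=F(x,z)$, and the action variables are given by the 2-form $dz\wedge dx/y$. One of the following holds.
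\begin{enumerate}
\item[(i)] $S$ is a K3 surface with at most rational double points, and $B\cong\pr^2$.
\item[(ii)] $S$ is a rational surface with exactly one non-rational singular point, and $B\cong\C^2$. The minimal resolution of $S$ has an anticanonical divisor $Y$ over this point.
\end{enumerate}
Conversely, every sextic as in {\rm(i)} or {\rm(ii)} defines such a system.

The systems with $Y$ non-reduced form exactly 40 irreducible families, listed in Table~\ref{table}. Each family contains the autonomous limit of exactly one of the 40 Painlev\'e-type equations.
\end{main}

So the shape of the base, the degrees of the equations of the curves, and the surface on which the curves lie are all consequences of completeness. The theorem also labels the equations by singularities of plane curves, and it explains the table of~\cite{Nak}: the degenerate fiber found there is $Y$ together with one more curve (Proposition~\ref{prop:fiber}).

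The closest earlier result is Markushevich's theorem~\cite{Mar1,Mar2} that a compact system of genus two Jacobians over $\pr^2$ comes from a K3 double plane; see also Sawon~\cite{Saw}. Its proof computes sections of a vector bundle on $\pr^2$ and does not apply to an open base. Hurtubise~\cite{Hur} attached a local symplectic surface to a system of Jacobians satisfying a rank condition. Equation~\eqref{eq:int} below is the integrability condition of Argyres, Crescimanno, Shapere and Wittig~\cite{ACSW}. Its scale invariant solutions on $\C^2$ are studied in~\cite{ACSW,AM}. Families of the form $y^2=F(x,u+vx)$ are used as an ansatz by Xie and Yu~\cite{XY,Xie}. Here this form is the conclusion.

Our proof starts from the observation that the six Weierstrass points define six fields of geodesic directions for a holomorphic projective connection on $B$. Its curvature is a section of a negative bundle, and we show that completeness forces it to vanish. This is in the spirit of Lu's theorem~\cite{Lu} that a complete special K\"ahler manifold without singularities is flat. The difficulty is that the curvature may have poles along the boundary curves where the metric collapses. We prove that these curves form a negative semidefinite configuration.

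We do not treat non-principal polarizations, or families that acquire a separating node along a curve in $B$. The integrality of the curves cannot be dropped, even for $B=\pr^2$; see Kong and Sawon~\cite{KoSa}.

\subsubsection*{Contents}
In Section~\ref{sec:sys} we define the systems, construct the projective connection, and study the examples given by sextics. In Section~\ref{sec:flat}, the main part of the paper, we prove that the connection is flat. In Section~\ref{sec:class} we deduce the classification. In Section~\ref{sec:40} we list the sextics with non-reduced $Y$.

\section{Integrable systems of curves of genus two}\label{sec:sys}

\subsection{Definitions}
We work over $\C$. Let $B$ be a smooth connected quasi-projective surface.

\begin{dfn}
A \emph{genus two system} on $B$ consists of the following algebraic data over the complement of a finite subset of $B$:
\begin{itemize}
\item a flat projective family $\pi\colon\mathcal C\to B$ of integral Gorenstein curves of arithmetic genus two, with smooth general fiber;
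\item an isomorphism $\varphi\colon T_B\to E=\pi_*\omega_{\mathcal C/B}$ such that the 1-form $\int_\gamma\varphi$ is closed for every locally constant cycle $\gamma$ on the smooth fibers.
\end{itemize}
\end{dfn}

This is the usual description of an integrable system by its action variables~\cite{DM}. Suppose that $M\to B$ is a torsor under $\operatorname{Pic}^0(\mathcal C/B)$, with an algebraic symplectic form for which the fibers are Lagrangian. The Hamiltonian vector fields identify $T_B^*$ with the Lie algebra $E^*$, and the forms $\int_\gamma\varphi$ are the differentials of the action variables. Conversely, the canonical symplectic form of $T^*B$ descends to $\operatorname{Pic}^0(\mathcal C/B)$. We classify the pairs $(\mathcal C,\varphi)$, so we do not distinguish a fibration from its twists.

The canonical map makes each fiber a double cover of $\pr^1$. In local coordinates $(u,v)$ on $B$ there is therefore a unique polynomial $f$ of degree at most six in $x$ such that the system is
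\begin{equation}\label{eq:loc}
y^2=f(u,v,x),\qquad \varphi(\partial_u)=\frac{dx}{y},\qquad \varphi(\partial_v)=\frac{x\,dx}{y}.
\end{equation}
By Hartogs' theorem the coefficients of $f$ extend over the omitted finite set, and we extend the family by this equation. Integrality of a fiber means that $f$ is not a square in $\C[x]$. Let $B^\circ\subset B$ be the locus of smooth fibers.

The \emph{special K\"ahler metric}~\cite{Fre} on $B^\circ$ is the pullback by $\varphi$ of the Hodge metric. Up to a constant it is
\begin{equation}\label{eq:metric}
\|a\partial_u+b\partial_v\|^2=\int_{\C}\frac{|a+bx|^2}{|f(u,v,x)|}\,|dx|^2 .
\end{equation}
In particular, near every point of $B$ it is bounded below by a smooth metric.

\begin{dfn}
The system is \emph{complete} if every path $[0,1)\to B^\circ$ of finite length has a limit in $B$, and every point of $B$ is such a limit. It is \emph{nondegenerate} if no nonzero local holomorphic section of $E$ on $B^\circ$ has constant periods.
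\end{dfn}

The second half of completeness is a normalization, which removes points at infinite distance. Nondegeneracy rules out a constant factor of the Jacobians.

\begin{rem}\label{rem:2dim}
In dimension two, compactify the system to a relatively minimal elliptic surface $X$ over a curve of genus $g$. The symplectic form has divisor $\sum n_iF_i$, where the $F_i$ are the added fibers, and $\sum n_i=2g-2+\chi(\OO_X)$. The fiber $F_i$ is at infinite distance exactly when $n_i\le-1$. For a non-isotrivial fibration $\chi(\OO_X)\ge1$. Hence $g=0$, and either $\chi(\OO_X)=2$ and no fiber is added, or $\chi(\OO_X)=1$ and one fiber is added.
\end{rem}

\subsection{The projective connection}
A projective connection on a surface is given locally by a torsion-free holomorphic connection $\DD$, two of them being identified if they have the same unparametrized geodesics. Let $\xi_0,\xi_1$ be a local frame of vector fields. The direction field $V=\xi_1-r\xi_0$ is geodesic when $\DD_VV$ is proportional to $V$. This condition reads
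\begin{equation}\label{eq:geod}
(\xi_1-r\xi_0)(r)=g(r),
\end{equation}
where $g(x)=g_0+g_1x+g_2x^2+g_3x^3$ is a cubic that determines, and is determined by, the projective connection. Given $g$, one representative is
\begin{equation}\label{eq:rep}
\DD_{\xi_1}\xi_1=g_0\xi_0+g_1\xi_1,\quad
\DD_{\xi_0}\xi_0=g_2\xi_0+g_3\xi_1,\quad
\DD_{\xi_0}\xi_1=-\DD_{\xi_1}\xi_0=\tfrac12[\xi_0,\xi_1].
\end{equation}

We use the classical theorem of R.~Liouville and Cartan; see~\cite{BDE}. A certain linear combination, with constant coefficients, of the components of the covariant derivative of the Ricci tensor of $\DD$ is a section
\[
\Lambda\in H^0(\Omega^1\otimes\Omega^2)
\]
that depends only on the projective connection. It vanishes if and only if the connection is \emph{flat}, that is, there are local coordinates in which the geodesics are the straight lines.

A tangent vector $V$ at a point of $B^\circ$ is a \emph{Weierstrass direction} if $\varphi(V)$ vanishes at a Weierstrass point. In \eqref{eq:loc} these are the directions $\partial_v-r\partial_u$, where $r$ is a root of $f$.

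\begin{prop}\label{prop:conn}
A genus two system determines a unique algebraic projective connection on $B$ for which the six fields of Weierstrass directions are geodesic. In local coordinates its cubic $g$ satisfies
\begin{equation}\label{eq:int}
f_v-xf_u+gf_x-2g_xf=0 .
\end{equation}
\end{prop}

\begin{proof}
Closedness of the forms $\int_\gamma\varphi$ says that the differential $(\partial_v-x\partial_u)(y^{-1})\,dx$ has no periods. On a general fiber it is odd under $y\mapsto-y$, has at most double poles at the roots of $f$, and is regular elsewhere. So it is the differential of an odd function with at most simple poles at these roots. Such a function is $-g(x)/y$ with $\deg g\le3$. This gives \eqref{eq:int}.

The linear map $g\mapsto gf_x-2g_xf$ is injective unless $f$ is a square. Hence the coefficients of $g$ are regular outside a finite set, and therefore everywhere. At a root $r$ of $f$, equation \eqref{eq:int} becomes $r_v-rr_u=g(r)$, which is \eqref{eq:geod}. A cubic is determined by four values, so these local connections are unique and glue.
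\end{proof}

\subsection{The system of a plane sextic}
Let $F(x,z)$ define a reduced sextic in $\pr^2$. Let $S$ be the double plane $y^2=F$, and let $\tilde S$ be its minimal resolution. The form $\Omega=dz\wedge dx/y$ trivializes the dualizing sheaf of $S$. The inverse images of lines form a family over the dual plane $\dpl$, and contraction of $\Omega$ with normal vector fields defines $\varphi$. On the chart of lines $z=u+vx$ this is \eqref{eq:loc} with
\begin{equation}\label{eq:model}
f=F(x,u+vx).
\end{equation}
Equation \eqref{eq:int} holds with $g=0$, so the periods of $\varphi$ are closed. We call this the \emph{system of $F$}.

Suppose that the irregularity $q(\tilde S)$ is zero. If $F$ has only simple singularities, then $\tilde S$ is a K3 surface, and we put $U_F=\dpl$. Otherwise $K_{\tilde S}=-Y$, with $Y>0$ supported over the non-simple points. Then $\tilde S$ is rational by Castelnuovo's criterion. From
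\[
1=\chi(\OO_{\tilde S})=2-\sum_{p}p_g(S,p)
\]
we see that there is exactly one non-simple point $p$, and that it has geometric genus one. In this case we let $U_F\cong\C^2$ be the set of lines that miss $p$.

A non-simple point has multiplicity at least four, or is a triple point with an infinitely near triple point~\cite[II.8, III.7]{BHPV}. The multiplicity is not six, since $S$ would then be ruled over a curve of genus two. Choose coordinates in which the lines through $p$ are $x=\mathrm{const}$. For a triple point, take its tangent to be the line at infinity. Then $F$ has one of the forms
\begin{align}
F&=P_4z^2+P_5z+P_6,\label{eq:four}\\
F&=z^3+Q_2z^2+Q_4z+Q_6,\label{eq:three}
\end{align}
where $P_k$ and $Q_k$ are polynomials in $x$ of degree at most $k$. The set $U_F$ is the $(u,v)$-plane.

\begin{prop}\label{prop:model}
The system of $F$ is nondegenerate if and only if $q(\tilde S)=0$. In that case it is a complete genus two system on $U_F$. Moreover, every real line segment in an affine chart of $U_F$ that starts in $U_F^\circ$ has finite length.
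\end{prop}

\begin{proof}
A nonzero holomorphic 1-form on $\tilde S$ restricts to a nonzero section of $E$ with constant periods. Conversely, let $\varphi(\zeta)$ be a local section with constant periods. By Cartan's formula the flow of $\zeta$ preserves the closed forms $\int_\gamma\varphi$. By Torelli's theorem it preserves $(\mathcal C,\varphi)$, and hence the projective connection. So $\zeta$ extends to a vector field on $\dpl$, and $\varphi(\zeta)$ is a monodromy invariant cohomology class. Such a class comes from $H^1$ of a smooth compactification of the total space~\cite[4.1.1]{Del}. The total space is a $\pr^1$-bundle over $S$. Thus $q(\tilde S)=0$ implies $\zeta=0$.

Assume now that $q(\tilde S)=0$. On a general line of any curve in $\dpl$, the restriction of $F$ has a simple root. For a pencil this holds because $F$ has no point of multiplicity six, and for other curves it follows from biduality. So only finitely many fibers are not integral.

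Next consider a pencil whose general member is in $U_F^\circ$, with a coordinate $t$ centered at a member in $U_F$. The area of a small disc $0<|t|<\varepsilon$ is, up to a constant, the integral of $\Omega\wedge\bar\Omega$ over the union of the corresponding curves. It is finite, because $S$ has only rational double points there. After a base change $t=s^m$ the family has stable reduction. Then $\varphi(s\partial_s)=s^ne$, where $e$ is a nowhere vanishing section of the Hodge bundle of the stable family, so that $c\le\|e\|^2\le C\,|\log|s||$. Finite area forces $n\ge1$. Hence rays to $t=0$ have finite length. This proves the last assertion, and shows that every point of $U_F$ is the limit of a path of finite length.

The metric is locally bounded below. So it remains to see that in the rational case a path of finite length is bounded in $\C^2$. For \eqref{eq:four} the coefficients of $f$ are at most quadratic in $(u,v)$, and \eqref{eq:metric} is at least
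\[
c\,\frac{|du|^2+|dv|^2}{(1+|u|+|v|)^2}.
\]
For \eqref{eq:three} put $\varrho=(1+|u|+|v|^2)^{1/2}$. On the disc $|x|\le\varrho$ we have $|f|\le C\varrho^6$. Integrating over this disc only, we find that the metric is at least
\[
c\,\bigl(\varrho^{-4}|du|^2+\varrho^{-2}|dv|^2\bigr)\ge c'\,(d\log\varrho)^2 .
\]
In both cases an unbounded path has infinite length.
\end{proof}

\section{Degeneration at infinity and flatness}\label{sec:flat}

In this section we fix a complete nondegenerate genus two system and prove the following.

\begin{thm}\label{thm:flat}
The projective connection of a complete nondegenerate genus two system is flat.
\end{thm}

\subsection{A compactification of the base}
Let $\bar B$ be a projective compactification of $B$. Take a connected finite \'etale cover of $B^\circ$ on which the curves have a level 6 structure, so that the Weierstrass points are rational. We can write it as $X\setminus D$, where $X$ is a smooth projective surface with a morphism $\nu\colon X\to\bar B$, the divisor $D$ has simple normal crossings, and the family extends to a family of stable curves over $X$~\cite[2.24]{dJ}. Let $\bar E$ be its Hodge bundle and $\lambda=c_1(\bar E)$. We use the following standard facts~\cite{FC,Kol}. They remain true when points of $D$ are blown up.
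\begin{enumerate}
\item[(a)] $\bar E$ is nef. A multiple of $\lambda$ is the pullback of an ample class by the period map from $X$ to the Satake compactification.
\item[(b)] $\bar E$ is a subbundle of an extension $\bar H$ of the first cohomology bundle, on which the Gauss--Manin connection $\nabla$ has logarithmic poles along $D$.
\item[(c)] A local section of $\bar E$ has Hodge norm $O(|\log|s_D||^{1/2})$, where $s_D$ is a local equation of $D$.
\end{enumerate}
By nondegeneracy the period map is not constant, so $\lambda$ is not numerically trivial.

We regard $\psi=\varphi^{-1}$ as a rational map from $\bar E$ to $T_X(-\log D)$. It is an isomorphism outside $D$. The next lemma is a resolution statement of the kind introduced by Hsiang and Pati~\cite{HP}.

\begin{lem}\label{lem:res}
After blowing up points of $D$, there are effective divisors $A_+$ and $A_-$, supported on $D$ and disjoint from each other, such that
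\[
\psi\colon\bar E\to T_X(-\log D)\otimes\OO(A_+-A_-)
\]
is regular and is nonzero at every point.
\end{lem}

\begin{proof}
By a monomial we mean a unit times a product of integer powers of local equations of the components of $D$. Write $\varphi$ as a matrix in local frames of $T_X(-\log D)$ and $\bar E$. Its determinant is a monomial. Call a point \emph{bad} if near it $\varphi$ is not a monomial times a regular matrix that is nonzero at the point. There are finitely many bad points. We show that blowing them up repeatedly removes them all. By Cramer's rule $\psi$ then has the same form. Blowing up a node of $D$ replaces $T_X(-\log D)$ by its pullback, and finitely many such blow-ups separate $A_+$ from $A_-$.

Suppose the process does not stop. Then there is an infinite sequence of bad points $o_0,o_1,\dots$, each on the exceptional curve of the previous one.

The $o_i$ cannot all be nodes of $D$ from some point on. Indeed, the ideal of entries would then be replaced by its pullback at each step, and it would become principal.

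Nor can they all be smooth points of $D$ from some point on. They would then follow a smooth formal curve $w=0$ transverse to $D=\{s=0\}$. Write $\varphi=\alpha\,ds/s+\beta\,dw$ with vectors $\alpha,\beta$ over $\C[[s,w]][s^{-1}]$. We have $\alpha(s,0)\ne0$, because the determinant is a monomial. After $k$ blow-ups, $w=s^kw_k$ and
\[
\varphi=(\alpha+ks^kw_k\beta)\,\frac{ds}{s}+s^k\beta\,dw_k .
\]
For large $k$ the leading term of $\alpha(s,0)$ has lower order in $s$ than all the other terms. So the point is not bad.

Thus both kinds of points occur infinitely often. In particular the sequence eventually leaves the strict transform of any formal curve. Let $\theta$ be one of the two components of $\varphi$ in a frame of $\bar E$ at $o_0$. It is a 1-form without zeros or poles outside $D$. By Seidenberg's theorem~\cite[Chapter~1]{Bru}, the foliation $\theta=0$ is regular or has a reduced singularity at some $o_i$. Blowing up a reduced singularity gives two reduced singularities, where the exceptional curve meets the two formal separatrices. An infinite sequence of such points follows a separatrix or ends up in nodes of $D$. Hence the foliation is regular at some $o_i$.

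There $\theta$ is a monomial times $dt$, with $t(o_i)=0$. At $o_j$ for large $j$, the function $t$ is a monomial vanishing at $o_j$. So $\theta$ is a monomial times the nowhere vanishing logarithmic form $dt/t$. This holds for both components of $\varphi$. When $o_j$ is a smooth point of $D$, one of the two monomials divides the other, and $o_j$ is not bad. This is a contradiction.
\end{proof}

We fix such a model $X$.

\subsection{Thin components}
Call a component $Z$ of $D$ \emph{thin} if $Z\subset A_+$ and $\nu(Z)\subset\bar B\setminus B$. Near a thin component some logarithmic direction is very short. The following lemma is the only place in this section where completeness is used.

\begin{lem}\label{lem:thin}
The intersection matrix of the thin components is negative semidefinite.
\end{lem}

\begin{proof}
Suppose not, and let $G$ be a connected union of thin components whose intersection matrix has a positive eigenvalue. We construct a path of finite length that tends to $G$.

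By Lemma~\ref{lem:res}, $G$ is covered by finitely many open sets, each with a nowhere vanishing section $\xi=a\,\psi(e)$ of $T_X(-\log D)$. Here $e$ is a section of $\bar E$ and $a$ is a local equation of $A_+$. Since $\varphi(\xi)=ae$, fact (c) gives
\begin{equation}\label{eq:short}
\|\xi\|\le C\,|s_G|\,|\log|s_D||^{1/2}.
\end{equation}
From now on $|s_G|$, $|s_D|$ and $|s_j|$ denote the norms, for fixed smooth metrics, of defining sections of $G$, of $D$ and of the components $Z_j$ of $D$. We may assume that they are at most $1/2$.

By the Perron--Frobenius theorem there is a divisor with positive coefficients on $G$ that has positive degree on every component of $G$. Perturbing it, we get a $\mathbb Q$-divisor $N=\sum n_jZ_j$ with the following properties:
\begin{itemize}
\item $n_j>0$ and $N\cdot Z_j>0$ for $Z_j\subset G$, and $n_j<0$ for the other components of $D$;
\item at each node $Z_i\cap Z_j$ on $G$, and for each of our fields $\xi$ defined there, $n_i\mu_i+n_j\mu_j\neq0$, where $\mu_i,\mu_j$ are the eigenvalues of $\xi$ on local equations of $Z_i,Z_j$.
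\end{itemize}
The second property can be arranged because $(\mu_i,\mu_j)\ne(0,0)$.

Since $N$ is ample on $G$, the $\mathbb Q$-line bundle $\OO(N)$ has a smooth metric whose curvature is positive along each component of $G$. Let
\[
\rho=-\log\|s_N\|^2=-\sum n_j\log|s_j|^2+(\text{a smooth function}).
\]
For a point $o$ near $G$ and a small complex number $t$, put
\[
h_o(t)=\rho(\exp(t\xi)\,o)-\rho(o).
\]
The flow of $\xi$ multiplies a local equation of each $Z_j$ by a holomorphic unit. So $h_o(t)$ extends smoothly to $o\in D$.

Let $o\in G$. If $\xi(o)\neq0$ as an ordinary tangent vector, the trajectory of $o$ is an open piece of $G$, and $h_o$ is strictly subharmonic. If $\xi(o)=0$, then $h_o(t)=-2\operatorname{Re}(t\sum n_j\mu_j)$, with the sum over the components through $o$. This sum is nonzero: at a node by the choice of $N$, and at a smooth point of $D$ because $\xi$ does not vanish as a logarithmic field. In both cases $h_o$ takes positive values at arbitrarily small $t$.

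By compactness there are a neighborhood $W$ of $G$ and a constant $c>0$ with the following property. Every point of $W\setminus D$ can be moved along one of the fields $\xi$, in bounded time and within the domain of that field, so that $\rho$ increases by at least $c$.

Because $n_j<0$ off $G$, we have $|s_G|\le Ce^{-\varepsilon\rho}$ for some $\varepsilon>0$. In particular all points with $\rho$ large lie in $W$. Start at such a point and repeat the move indefinitely. During the $k$-th move $|s_G|\le Ce^{-\varepsilon ck}$. Each move changes $\log|s_D|$ by a bounded amount, so $|\log|s_D||=O(k)$. By \eqref{eq:short} the total length is at most $C\sum_k k^{1/2}e^{-\varepsilon ck}<\infty$. The image of the path lies in $B^\circ$ and tends to $\nu(G)\subset\bar B\setminus B$. This contradicts completeness.
\end{proof}

\subsection{The poles of the curvature}
By means of $\psi$ we regard the curvature $\Lambda$ as a rational section of $\bar E^*\otimes\det\bar E^*$ on $X$. It is regular outside $D$.

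\begin{lem}\label{lem:poles}
The section $\Lambda$ has poles only along thin components.
\end{lem}

\begin{proof}
Let $Z$ be a component of $D$, let $\OO$ be the local ring of its generic point, and let $e_0,e_1$ be a frame of $\bar E$ over $\OO$. Put $\xi_i=\psi(e_i)$.

Suppose first that $\nu(Z)$ meets $B$. The special K\"ahler metric is locally bounded below on $B$. So by (c) the $\xi_i$ have no pole along $Z$ as sections of $\nu^*T_B$. Since $\Lambda$ is regular on $B$, its values on the $\xi_i$ lie in $\OO$.

Suppose now that $Z\not\subset A_+$. Then the $\xi_i$ are logarithmic vector fields. They preserve $\OO$, and
\begin{equation}\label{eq:log}
\xi_i(\delta)/\delta\in\OO\quad\text{for every nonzero rational function }\delta .
\end{equation}
The closedness of $\varphi$ gives $\varphi([\xi_0,\xi_1])=\nabla_{\xi_0}e_1-\nabla_{\xi_1}e_0$. By (b) it follows that $[\xi_0,\xi_1]\in\OO\xi_0+\OO\xi_1$. We claim that the cubic $g$ of the frame $\xi_0,\xi_1$ lies in $\OO[x]$. Granting this, the connection \eqref{eq:rep} has coefficients in $\OO$. So do its curvature and the covariant derivative of the curvature, and the lemma follows.

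Let $r_1,\dots,r_6$ be the values of $x=e_1/e_0$ at the Weierstrass points. After a constant change of frame they lie in $\OO$. At most three of them have the same residue. Indeed, if the stable curve over $Z$ has no separating node, then $x$ makes it a double cover of $\pr^1$, and the branch points have multiplicity at most two. If it has a separating node, then $x$ takes two different constant values on the two components, and each component receives three Weierstrass points.

We can therefore choose four of the $r_i$ so that no three have the same residue. By \eqref{eq:geod}, $g(r_i)=(\xi_1-r_i\xi_0)(r_i)\in\OO$. With $\delta=r_i-r_j$, the first divided differences are
\[
\frac{g(r_i)-g(r_j)}{r_i-r_j}=\frac{\xi_1(\delta)}{\delta}-r_i\frac{\xi_0(\delta)}{\delta}-\xi_0(r_j),
\]
and they lie in $\OO$ by \eqref{eq:log}. Any three of the chosen roots include two whose difference is a unit. So the higher divided differences lie in $\OO$ as well. Newton's interpolation formula gives $g\in\OO[x]$.
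\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
Suppose that $\Lambda\neq0$, and let $D_\Lambda$ be its polar divisor. Then $\Lambda$ is a nonzero map $\bar E\to\OO(D_\Lambda)\otimes\det\bar E^*$. Restrict it to general very ample curves. Since $\bar E$ is nef, we get
\begin{equation}\label{eq:ineq}
\lambda\cdot L\le D_\Lambda\cdot L
\end{equation}
for every ample class $L$, and hence for every nef class.

There is a nonzero nef class $L$ orthogonal to all thin components. If their intersection matrix is negative definite, we obtain $L$ by adding an effective combination of them to an ample class, and then $L^2>0$. Otherwise Lemma~\ref{lem:thin} and the Perron--Frobenius theorem give an effective $L$ supported on thin components, with $L^2=0$. By Lemma~\ref{lem:poles} and \eqref{eq:ineq}, $\lambda\cdot L=0$. By the Hodge index theorem $L^2=\lambda^2=0$, so we are in the second case.

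Thus the period map has a one-dimensional image. Let $\tau\colon X\to T$ be its Stein factorization. The divisor $L$ is supported on fibers of $\tau$, and by Zariski's lemma its support contains a whole fiber. So a whole fiber lies in $A_+$. Since $A_-$ is disjoint from $A_+$,
\begin{equation}\label{eq:vertical}
\text{no component of $A_-$ dominates $T$.}
\end{equation}
We show that this contradicts nondegeneracy.

Let $w$ be a coordinate on a small disc around a general point of $T$. Over this disc the family of curves is pulled back from the disc. So $\bar H$ is a constant vector space $H$, and $\bar E$ is a plane $E_w\subset H$. Let $\kappa\colon E_w\to H/E_w$ be its derivative in $w$. By nondegeneracy $\kappa\neq0$. For a frame $e_0(w),e_1(w)$, write $\varphi=\theta_0e_0+\theta_1e_1$. Closedness reads
\begin{equation}\label{eq:closed}
d\theta_0\,e_0+d\theta_1\,e_1+dw\wedge\theta_0\,e_0'+dw\wedge\theta_1\,e_1'=0 .
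\end{equation}
Reducing modulo $E_w$, we see that $\kappa$ has a kernel. Choose $e_0$ in the kernel, so that $e_0'\in E_w$. The vector $e_0'$ is not proportional to $e_0$, since otherwise a multiple of $e_0$ would be constant. We may therefore take $e_1=e_0'$, and then $e_1'\notin E_w$.

Now \eqref{eq:closed} gives $dw\wedge\theta_1=0$, $d\theta_1+dw\wedge\theta_0=0$ and $d\theta_0=0$. Hence
\[
\theta_1=t\,dw,\qquad\theta_0=dt+k(w)\,dw,
\]
where $t$ is a meromorphic function on the inverse image of the disc. Since $\theta_0\wedge\theta_1\ne0$, the function $t$ is not constant on the general fiber of $\tau$. This fiber is compact, so $t$ has a pole along a curve $Z$ dominating the disc. As $\varphi$ has a pole there, $Z\subset D$. At a general point of $Z$ the fields $t\partial_t$ and $\partial_w$ form a frame of $T_X(-\log D)$, and
\[
\psi(e_0)=t^{-1}\,(t\partial_t),\qquad \psi(e_1)=t^{-1}(\partial_w-k\partial_t).
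\]
So $\psi$ vanishes along $Z$, that is, $Z\subset A_-$. This contradicts \eqref{eq:vertical}. Hence $\Lambda=0$.\qed

\section{Classification of complete systems}\label{sec:class}

\begin{thm}\label{thm:class}
The complete nondegenerate genus two systems are exactly the systems on $U_F$ of the reduced plane sextics $F$ with $q(\tilde S)=0$. The system determines the sextic up to projective equivalence.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:model}. Consider a complete nondegenerate system on $B$. By Theorem~\ref{thm:flat} the universal cover $\tilde B$ has a developing map
\[
\dev\colon\tilde B\to\dpl ,
\]
a local isomorphism that sends geodesics to lines.

In affine coordinates of $\dpl$ the cubic $g$ vanishes, and \eqref{eq:int} becomes $f_v=xf_u$. Then $\partial_v^kf=x^k\partial_u^kf$, so $\partial_u^kf$ has degree at most $6-k$ in $x$. For fixed $v$, the function $f$ is therefore a polynomial of total degree at most six in $(u,x)$. It follows that $f=F(x,u+vx)$ with $\deg F\le6$. The projective sextic $F$ is reduced, since the general fiber is smooth. By analytic continuation the system on $\tilde B$ is the pullback of the system of $F$. By Proposition~\ref{prop:model}, $q(\tilde S)=0$.

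We show that $\dev$ is injective and that its image contains $U_F$. Let $\A=U_F$ in the rational case, and let $\A$ be any affine chart of $\dpl$ in the K3 case. Choose $b\in\tilde B$ with $\dev(b)\in\A\cap U_F^\circ$. A real segment in $\A$ starting at $\dev(b)$ has finite length by Proposition~\ref{prop:model}, and it has only finitely many points outside $U_F^\circ$. If a half-open initial part of it lifts to $\tilde B$, then by completeness the lift has a limit in $B$, and hence in $\tilde B$. So every such segment lifts.

These lifts define a holomorphic section $\A\to\tilde B$ of $\dev$. Its image is open and closed in $\dev^{-1}(\A)$. The latter set is connected and dense, being the complement of a proper analytic subset. Thus $\dev$ is injective on a dense open set. As a local homeomorphism it is then injective. We identify $\tilde B$ with an open subset of $\dpl$ containing $U_F$.

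The deck transformations are projective transformations that preserve the system of $F$. Such transformations form an algebraic group $\Gamma$, which preserves the sextic and hence $U_F$. If $\zeta$ is in the Lie algebra of $\Gamma$, then $\varphi(\zeta)$ has constant periods by Cartan's formula, so $\zeta=0$. Thus $\Gamma$ is finite. A projective transformation of $\pr^2$ has a fixed point, and so does an affine transformation of $\C^2$ of finite order. Hence the deck group is trivial, and $B=\tilde B$.

The embedding $\dev$ is algebraic. Indeed, a germ of a projective chart at $b\in B$ is determined by its 2-jet, and its Taylor coefficients are regular functions of $b$ and of this jet. So the germs that carry our system to the system of $F$ form an algebraic variety over $B$. Its fibers are finite because $\Gamma$ is finite, and $\dev$ is a section of it.

By Proposition~\ref{prop:model}, no point outside $U_F$ is the limit of a path of finite length. Hence $B=U_F$. Finally, an isomorphism of systems preserves the projective connection. It is therefore a projective transformation, and by \eqref{eq:model} it identifies the sextics.
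\end{proof}

\begin{rem}
Two general points of $S$ lie on exactly one curve of the family. So $\operatorname{Pic}^0(\mathcal C/B)$ is birational to the symmetric square of $S$, and the variables separate. In the rational case we are in the setting of Rains~\cite{Rai}, where sheaves on anticanonical surfaces encode Lax matrices of differential or difference type.
\end{rem}

\section{The sextics of the Painlev\'e-type equations}\label{sec:40}

\subsection{Generic degeneration and the anticanonical divisor}
Assume that $S$ is rational. Its non-rational singularity $p$ is a double point of geometric genus one, so it is minimally elliptic. We use the following results of Laufer~\cite{Lau}. The divisor $Y$ is the fundamental cycle, and $Y^2=-1$ or $-2$. The exceptional part of the divisor of a general function vanishing at $p$ is $Y$. If $p$ is unimodal in Arnold's sense, then $Y$ is reduced, of Kodaira type ${\rm I}_n$, ${\rm II}$, ${\rm III}$ or ${\rm IV}$. In particular $\tilde S$ has Picard number 11 or 12, while Sakai's surfaces have Picard number 10.

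Following~\cite{Nak}, restrict the family to a general line in $B=\C^2$. The \emph{generic degeneration} is the fiber at infinity of the relatively minimal model.

\begin{prop}\label{prop:fiber}
The generic degeneration is $Y+R$, where $R$ is irreducible and has multiplicity one. Its dual graph depends only on the topological type of the sextic at $p$.
\end{prop}

\begin{proof}
A general line in $U_F$ is the pencil of lines through a general point of $\pr^2$. Its member at infinity is a general line through $p$. The inverse image of this line in $\tilde S$ is $C=Y+R$, and $R$ is reduced and irreducible because $F$ has a simple root on the line. From $C\cdot Y=0$ we get $K_{\tilde S}\cdot R=Y^2$. The two base points of the pencil lie on $R$. After blowing them up, $K\cdot R=Y^2+2\ge0$. The components of $Y$ are not $(-1)$-curves, so the fiber is minimal. The last assertion holds because the resolution of a double cover is computed from the embedded resolution of the branch curve~\cite[III.7]{BHPV}.
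\end{proof}

\subsection{The forty families}
We use Arnold's names for singularities of plane curves~\cite[\S\S15--16]{AGV}, and the notation of Namikawa and Ueno~\cite{NU} for degenerate fibers.

\begin{thm}\label{thm:40}
The sextics with $S$ rational and $Y$ non-reduced form exactly 40 irreducible equisingular families, those of Table~\ref{table}. Each family contains the autonomous limit, with generic parameters, of exactly one of the 40 Painlev\'e-type equations. Here equisingularity refers to the point $p$.
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|c|}\hline
$F$ & point $p$ & equations & degeneration & \#\\ \hline\hline
$P_5z+P_6$ & quintuple, $k_1+\dots+k_l$ & $H_{\rm Gar}^{k_1+\dots+k_l}$ & see \cite{Nak} & 16\\ \hline
$xz^2+P_5z+P_6$ & $Z_{1,n}$, $0\le n\le6$ & $H_{\rm Ss}^{D_6},\dots,H_{\rm KSs}^{3/2+5/4}$ & ${\rm I}_2-{\rm I}_n^*-0$ & 7\\ \hline
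$z^2+P_5z+P_6$ & $W^{\#}_{1,n}$, $0\le n\le6$ & $H_{\rm FS}^{A_5},\dots,H_{\rm KFS}^{4/3+4/3}$ & ${\rm II}_{3-n}$ & 7\\
 & $W_{1,1}$ & $H_{\rm NY}^{A_5}$ & ${\rm II}_{3-1}$ (par[4]) & 1\\
 & $W_{17}$ & $H_{\rm NY}^{A_4}$ & ${\rm IV}^*-{\rm II}_3$ & 1\\ \hline
\eqref{eq:three} & $J_{3,n}$, $0\le n\le4$ & $H^{\rm Mat}_{\rm VI},\dots,H^{\rm Mat}_{{\rm III}(D_8)}$ & ${\rm I}_0-{\rm I}_n^*-1$ & 5\\
 & $E_{18}$ & $H^{\rm Mat}_{\rm IV}$ & ${\rm I}_0-{\rm IV}^*-1$ & 1\\
 & $E_{19}$ & $H^{\rm Mat}_{\rm II}$ & ${\rm I}_0-{\rm III}^*-1$ & 1\\
 & $E_{20}$ & $H^{\rm Mat}_{\rm I}$ & ${\rm I}_0-{\rm II}^*-1$ & 1\\ \hline
\end{tabular}
\smallskip
\caption{The sextics of the autonomous 4-dimensional Painlev\'e-type equations. We put $W^\#_{1,0}=W_{1,0}$. The labels $k_i$ are defined in the proof.}
\label{table}
\end{table}

\begin{proof}
We first list the sextics with $S$ rational, discarding those for which $p$ is unimodal, since then $Y$ is reduced. We regard $P_k$ as a binary form of degree $k$ when speaking of its roots.

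\emph{Multiplicity five.} Here $F=P_5z+P_6$. Consider a root of $P_5$ of multiplicity $m$. If $m=1$, it gives one smooth branch at $p$, and we label it $1$. If $m\ge2$, then $P_6$ vanishes there to order at most one, because $F$ is reduced. Order zero gives one branch of type $a^m=b^{m+1}$, which we label $m$. Order one gives the line $a=0$ together with a branch of type $a^{m-1}=b^m$, which we label $m-\frac12$. The labels determine the topological type, and the sextics with given labels form an irreducible family. The partitions
\[
1^5,\quad 2\,1^3,\quad 2^2\,1,\quad 3\,1^2,\quad 3\,2,\quad 4\,1,\quad 5
\]
give $1+2+3+2+4+2+2=16$ families.

\emph{Multiplicity four.} Here $F$ is \eqref{eq:four} with $P_4\neq0$, and $\Delta=P_5^2-4P_4P_6$ is nonzero. If $P_4$ has no root of multiplicity at least three, then $p$ is of type $T_{2,a,b}$, which is unimodal. Otherwise move that root to $x=\infty$, so that $P_4=x$ or $P_4=1$. If $\deg P_5=5$, then $p$ is $Z_{11}$ or $W_{12}$. If $\deg P_5=4$, it is $Z_{12}$ or $W_{13}$. These are unimodal. So let $\deg P_5\le3$. Then $\deg P_6\ge5$, since $F$ is reduced. The remaining cases are as follows.
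\begin{itemize}
\item $P_4=x$ and $\deg P_6=6$: the unimodal type $Z_{13}$.
\item $P_4=x$ and $\deg P_6=5$: type $Z_{1,n}$, where $\deg\Delta=6-n$.
\item $P_4=1$ and $\deg P_6=6$: type $W^\#_{1,n}$, where $\deg\Delta=6-n$.
\item $P_4=1$ and $\deg P_6=5$: type $W_{1,1}$ if $\deg P_5=3$, and $W_{17}$ if $\deg P_5\le2$.
\end{itemize}
To check the types, blow up $p$. In the coordinates $s=1/x$ and $t=x/z$, the exceptional curve is $t=0$, and the strict transform is
\[
s^4P_4(1/s)+t\,s^5P_5(1/s)+t^2s^6P_6(1/s)=0 .
\]
This is a quadratic equation in $t$ with discriminant $s^{10}\Delta(1/s)$, and solving it gives the branches and their contacts.

Each family is irreducible. For $W^\#_{1,n}$ use $(P_5,\Delta)$ as parameters. For $Z_{1,n}$ do the same, subject to $\Delta(0)=P_5(0)^2$. For the last two types use $(P_5,P_6)$. We obtain $7+7+2=16$ families.

\emph{Multiplicity three.} Here $F$ is \eqref{eq:three}, and $y^2=F$ is the Weierstrass equation of an elliptic surface over the $x$-line. It is minimal at every point, since otherwise $S$ would be birational to the product of an elliptic curve and $\pr^1$. Two blow-ups at $p$ turn the sextic into the branch curve of this equation near $x=\infty$, blown up at the point $z/x^2=0$ of that fiber.

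Suppose first that this point is a multiple root of the cubic at $x=\infty$. Then $\deg Q_4\le3$, and $\deg Q_6=5$ because $F$ is reduced. So $p$ is $J_{2,2}$ or $E_{13}$, which are unimodal. Otherwise the type of $p$ is determined by the Kodaira type at $x=\infty$. The types ${\rm I}_n$, ${\rm II}$, ${\rm III}$, ${\rm IV}$ give the unimodal singularities $J_{2,n}$, $E_{12}$, $E_{13}$, $E_{14}$. The types ${\rm I}_n^*$, ${\rm IV}^*$, ${\rm III}^*$, ${\rm II}^*$ give $J_{3,n}$, $E_{18}$, $E_{19}$, $E_{20}$. On a rational elliptic surface ${\rm I}_n^*$ has $n\le4$.

By Tate's algorithm~\cite{Tate}, after adding a quadratic polynomial in $x$ to $z$, each of these eight types is an open subset of the linear space in which the degrees of $(Q_2,Q_4,Q_6)$ are at most
\[
\begin{array}{cccccccc}
{\rm I}_0^*&{\rm I}_1^*&{\rm I}_2^*&{\rm I}_3^*&{\rm I}_4^*&{\rm IV}^*&{\rm III}^*&{\rm II}^*\\
(1,2,3)&(1,1,2)&(1,1,1)&(1,0,0)&(1,0,-\infty)&(0,1,2)&(0,1,1)&(0,0,1).
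\end{array}
\]
This gives 8 irreducible families. Altogether, every sextic with $Y$ non-reduced lies in one of $16+16+8=40$ families.

\emph{Comparison with the equations.} Take the autonomous limit of one of the 40 equations, with spectral curves $\det(\eta-A(w))=0$ of genus two. We use the standard spectral surface~\cite{Rai}, \cite[\S8]{KS}. It is a rational surface $S'$ on which $d\eta\wedge dw$ has divisor $-Y'$ with $Y'$ effective. The spectral curves are the members of a complete linear system $|C|$ that are disjoint from $Y'$.

Since $\OO_C(C)=\omega_C$ and $H^1(\OO_{S'})=0$, the system $|C|$ is a net without base points. It maps $S'$ onto $\pr^2$ with degree two, branched along a sextic, and contracts the connected divisor $Y'$ to a point. On the double plane $d\eta\wedge dw$ has neither zeros nor poles in codimension one, so it is a constant multiple of $\Omega$. Thus the autonomous limit is the system of a sextic with $S$ rational.

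Nakamura~\cite[Main theorem and Appendix]{Nak} computed the generic degenerations of these 40 systems. Their dual graphs are pairwise different, and each has a multiple component. By Proposition~\ref{prop:fiber}, each system has non-reduced $Y$ and so lies in one of our families, and no two lie in the same family. There are 40 systems and 40 families, so this is a bijection. In particular $Y$ is non-reduced in all 40 families.

The first row of Table~\ref{table} is identified in Example~\ref{eg} below. For the other rows, remove $R$ from the graphs of~\cite{Nak} and compare with the resolution graphs in~\cite{Lau}.
\end{proof}

\begin{eg}\label{eg}
For a quintuple point put $\eta=y/P_5$. Then $\Omega=2\,d\eta\wedge dx$, and the curves are
\[
\eta^2=\frac{P_6+(u+vx)P_5}{P_5^2}.
\]
For a general member of the family, $\eta\,dx$ has a pole of order $k$, measured in the $x$-line, at a root with label $k$. These are the spectral curves of the Garnier system $H_{\rm Gar}^{k_1+\dots+k_l}$.

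For the nine families with $P_4=1$, factor $\Delta/4=a(x)b(x)$ with $\deg a,\deg b\le3$, and put $w=(z+P_5/2+y)/a(x)$. Then $\Omega=d\log w\wedge dx$, and the curves are
\[
a(x)\,w+b(x)\,w^{-1}=P_5(x)+2(u+vx).
\]
These are spectral curves of rank three over the $w$-line, as for the Fuji--Suzuki and Noumi--Yamada systems.
\end{eg}

\end{document}
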